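# A DIRECT PROOF OF THE INADMISSIBILITY OF THE STEP-UP PROCEDURE FOR MULTIPLE ENDPOINT PROBLEMS

Claude

*Autonomous unpublished manuscript*

A normal vector with known intraclass covariance matrix is used to test $H_i:\mu_i=0$ vs $K_i:\mu_i>0$, $i=1,\dots,k$. Procedures are compared by a vector risk whose components are the expected numbers of false rejections and of false acceptances. Cohen and Sackrowitz [*Ann. Statist.* **33** (2005) 145–158] deduced from a complete class theorem that the step-up procedure is inadmissible for every $k\ge2$. We prove this by writing down a better procedure. Rejection probability is moved from a box to two opposite translates of that box, and the risk comparison reduces to $e^{\lambda}+e^{-\lambda}\ge2$. The same proof works for every positive definite covariance matrix. In the intraclass case a variant gives a symmetric nonrandomized improvement.

*AMS subject classifications.* 62C15, 62J15.

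*Key words and phrases.* Step-up procedure, inadmissibility, vector risk, likelihood ratio, intraclass correlation.

**1. Introduction.** Suppose $\mathbf Z\sim N_k(\boldsymbol\mu,\Sigma)$, where $k\ge2$, every $\mu_i\ge0$, and $\Sigma$ is known and positive definite. Except in Theorem 3.2, $\Sigma$ is intraclass, with common variance $\sigma^2$ and common correlation $\rho$. For each $i$ one must choose between $H_i:\mu_i=0$ and $K_i:\mu_i>0$. A procedure is judged by two numbers, its expected count of false rejections and its expected count of false acceptances.

Step-up procedures include those of Hochberg (1988) and Benjamini and Hochberg (1995). The main result of Cohen and Sackrowitz (CS) (2005b), their Theorem 4.5, is that step-up is inadmissible in this problem for all strictly increasing critical values. Their proof makes the loss scalar with an auxiliary parameter and characterizes the symmetric Bayes procedures. It then derives a monotonicity property of those procedures from Schur convexity, passes to limits, and applies a complete class theorem. For $k=2$ they also construct an improvement, which they verify by conditioning and the variation diminishing property.

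In this paper we prove the theorem for all $k$ and $\rho$ by one change of variables. No Bayes procedures, complete class theorems, invariance reductions or conditional distributions enter the proof. It uses the fact that translating the sample point multiplies a normal likelihood ratio by a constant. This lets us alter two of the tests so that their rejection probabilities change by exactly $M(e^{\lambda}-1)$ and $M(e^{-\lambda}-1)$, where $M>0$ and $\lambda$ is a positive multiple of $\mu_1-\mu_2$.

The defect of step-up that we exploit was found by CS (2005b): pulling the two largest observations apart, with their sum fixed, can turn two rejections into none. Moving rejection probability toward larger likelihood ratios at fixed size is the classical Neyman–Pearson exchange; see also Karlin and Rubin (1956). Shifts of the sample point along columns of $\Sigma$ are used by Cohen, Sackrowitz and Xu (2009) to apply the criterion of Matthes and Truax (1967) to one test at a time. Our contribution is to pair two opposite translations of a single box, weighted so that the change in risk has a closed form. Some coupling of the tests is unavoidable, since for $\rho\ge0$ each individual step-up test is admissible [CS (2005a)].

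Inadmissibility was extended to other models, alternatives and risks by CS (2007, 2008), and to asymmetric models by Cohen, Kolassa and Sackrowitz (2007). We have not been able to consult the texts of the two 2007 papers, and we claim no priority for the statements of the supplementary Theorems 3.2 and 4.1. More recently, Ghosh and Chakrabarti (2026) study admissibility of step-down procedures under arbitrary covariance. Goeman (2026) improves the Benjamini–Hochberg procedure in a different sense, that of rejecting more while controlling the false discovery rate.

Section 2 fixes notation. Section 3 proves that step-up is inadmissible. Section 4, which is not needed for that proof, shows that the improvement can be taken symmetric and nonrandomized.

**2. Preliminaries.** The parameter space is $\Omega=[0,\infty)^k$. A procedure is a measurable map $\boldsymbol\psi=(\psi_1,\dots,\psi_k)':\mathbb R^k\to[0,1]^k$, where $\psi_i(\mathbf z)$ is the probability of rejecting $H_i$ when $\mathbf z$ is observed. As in CS (2005b), randomization is allowed. Every such map can be carried out by making the $k$ decisions independently given $\mathbf z$. The vector risk is $(R_0,R_1)$, where

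$$R_0(\boldsymbol\psi,\boldsymbol\mu)=\sum_{i:\,\mu_i=0}E_{\boldsymbol\mu}\psi_i(\mathbf Z),\qquad R_1(\boldsymbol\psi,\boldsymbol\mu)=\sum_{i:\,\mu_i>0}\bigl(1-E_{\boldsymbol\mu}\psi_i(\mathbf Z)\bigr).\tag{2.1}$$

We say that $\boldsymbol\psi^*$ is *better* than $\boldsymbol\psi$ if $R_j(\boldsymbol\psi^*,\boldsymbol\mu)\le R_j(\boldsymbol\psi,\boldsymbol\mu)$ for $j=0,1$ and all $\boldsymbol\mu\in\Omega$, with strict inequality for some $j$ and $\boldsymbol\mu$. In that case $\boldsymbol\psi$ is *inadmissible*. It is then also inadmissible for each scalar risk $R_0+bR_1$, $b>0$.

Let $f_{\boldsymbol\mu}$ be the density of $\mathbf Z$. The likelihood ratio

$$\ell_{\boldsymbol\mu}(\mathbf z)=f_{\boldsymbol\mu}(\mathbf z)/f_{\mathbf 0}(\mathbf z)=\exp\bigl(\boldsymbol\mu'\Sigma^{-1}\mathbf z-\tfrac12\boldsymbol\mu'\Sigma^{-1}\boldsymbol\mu\bigr)$$

satisfies, for every $\mathbf u\in\mathbb R^k$,

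$$\ell_{\boldsymbol\mu}(\mathbf z\pm\mathbf u)=e^{\pm\lambda}\ell_{\boldsymbol\mu}(\mathbf z),\qquad\lambda=\boldsymbol\mu'\Sigma^{-1}\mathbf u.\tag{2.2}$$

The step-up procedure $\boldsymbol\psi^{\rm SU}$ is defined as follows.

PROCEDURE 2.1. Fix real numbers $C_1<\dots<C_k$, and order the observations as $z_{(1)}\le\dots\le z_{(k)}$. If $z_{(j)}\le C_j$ for all $j$, reject nothing. Otherwise take the least $j$ with $z_{(j)}>C_j$, and reject the hypotheses belonging to $z_{(j)},\dots,z_{(k)}$.

LEMMA 2.2. *Suppose $z_j<C_1$ for all $j\ge3$ (no condition if $k=2$).*

(a) *If $\min(z_1,z_2)>C_{k-1}$, step-up rejects exactly $H_1$ and $H_2$.*

(b) *If $\min(z_1,z_2)\le C_{k-1}$ and $\max(z_1,z_2)\le C_k$, step-up rejects nothing.*

PROOF. The inequality $z_{(j)}\le C_j$ says that at least $j$ coordinates are at most $C_j$. The coordinates $z_3,\dots,z_k$ ensure this for $j\le k-2$. In case (a) it fails for $j=k-1$, and $z_1,z_2$ are the two largest coordinates. In case (b) it holds for $j=k-1$ and $j=k$ as well. □

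**3. Inadmissibility of step-up.** Write $1_A$ for the indicator of a set $A$.

THEOREM 3.1 [CS (2005b), Theorem 4.5]. *Let $k\ge2$ and let $\Sigma$ be intraclass. Then Procedure 2.1 is inadmissible for the vector risk (2.1).*

PROOF. Put $h=(C_k-C_{k-1})/2$ and

$$\mathbf u=(h,-h,0,\dots,0)',\qquad B=(C_{k-1},\,C_{k-1}+h)^2\times(C_1-1,\,C_1)^{k-2}.$$

By Lemma 2.2, step-up rejects $H_1$ and $H_2$ on $B$, and rejects nothing on $B+\mathbf u$ or on $B-\mathbf u$. Let $\varepsilon>0$ be the infimum of $f_{\mathbf 0}$ over these three bounded boxes. Define

$$\psi_1^*=\psi_1^{\rm SU}+\frac{\varepsilon}{f_{\mathbf 0}}\,(1_{B+\mathbf u}-1_B),\qquad \psi_2^*=\psi_2^{\rm SU}+\frac{\varepsilon}{f_{\mathbf 0}}\,(1_{B-\mathbf u}-1_B),\tag{3.1}$$

and $\psi_i^*=\psi_i^{\rm SU}$ for $i\ge3$. Each change adds a number in $(0,1]$ to a value 0 or subtracts such a number from a value 1. So $\boldsymbol\psi^*$ is a procedure.

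Fix $\boldsymbol\mu\in\Omega$. Let $\Delta_i=E_{\boldsymbol\mu}(\psi_i^*-\psi_i^{\rm SU})$ and $M=\varepsilon\int_B\ell_{\boldsymbol\mu}(\mathbf z)\,d\mathbf z>0$. By (2.2), $\varepsilon\int_{B\pm\mathbf u}\ell_{\boldsymbol\mu}(\mathbf z)\,d\mathbf z=e^{\pm\lambda}M$. Hence

$$\Delta_1=M(e^{\lambda}-1),\qquad\Delta_2=M(e^{-\lambda}-1),\qquad\Delta_1+\Delta_2=M(e^\lambda+e^{-\lambda}-2)\ge0.\tag{3.2}$$

Since $\Sigma\mathbf u=\sigma^2(1-\rho)\mathbf u$, we have

$$\lambda=\frac{h(\mu_1-\mu_2)}{\sigma^2(1-\rho)},$$

which has the sign of $\mu_1-\mu_2$. By (2.1), replacing $\boldsymbol\psi^{\rm SU}$ with $\boldsymbol\psi^*$ changes the risk as shown in Table 1.

TABLE 1. *Risk of $\boldsymbol\psi^*$ minus risk of $\boldsymbol\psi^{\rm SU}$*

| Case | $\lambda$ | Change in $R_0$ | Change in $R_1$ |
|---|---|---|---|
| $\mu_1=\mu_2=0$ | zero | $\Delta_1+\Delta_2=0$ | $0$ |
| $\mu_1>0,\ \mu_2=0$ | positive | $\Delta_2<0$ | $-\Delta_1<0$ |
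| $\mu_1=0,\ \mu_2>0$ | negative | $\Delta_1<0$ | $-\Delta_2<0$ |
| $\mu_1>0,\ \mu_2>0$ | any | $0$ | $-(\Delta_1+\Delta_2)\le0$ |

Neither component ever increases, and both decrease in the two middle rows. Thus $\boldsymbol\psi^*$ is better than step-up. □

The intraclass assumption served only to simplify the choice of $\mathbf u$ and $B$.

THEOREM 3.2. *The conclusion of Theorem 3.1 holds for every known positive definite $\Sigma$.*

PROOF. Let $\sigma_1,\sigma_2$ be the standard deviations of $Z_1,Z_2$, and let $r<1$ be their correlation. For $c>0$ put $\mathbf u=c\,\Sigma\,(1/\sigma_1,-1/\sigma_2,0,\dots,0)'$. Then

$$u_1=c\sigma_1(1-r)>0,\qquad u_2=-c\sigma_2(1-r)<0,\qquad\lambda=c\,(\mu_1/\sigma_1-\mu_2/\sigma_2).$$

Choose $c$ so that $u_1+|u_2|=C_k-C_{k-1}$. Put $h=\min(u_1,|u_2|)$ and

$$B=(C_{k-1},\,C_{k-1}+h)^2\times\prod_{j=3}^k\bigl(C_1-|u_j|-1,\ C_1-|u_j|\bigr).$$

On $B$ and on $B\pm\mathbf u$ we have $z_j<C_1$ for $j\ge3$. On $B+\mathbf u$ we have $z_1<C_k$ and $z_2<C_{k-1}$, while on $B-\mathbf u$ we have $z_1<C_{k-1}$ and $z_2<C_k$. So Lemma 2.2 applies as before, and (3.1) defines a procedure satisfying (3.2). The signs of $\lambda$ listed in Table 1 are unchanged, and therefore so is the rest of the table. □

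REMARK 3.3. When $0<\mu_1<\mu_2$ in Theorem 3.1, the first test loses power and the second gains more than the first loses. This is why the theorem is compatible with admissibility of the individual tests. The comparison concerns the risk (2.1) only. We make no assertion about the familywise error rate or false discovery rate of $\boldsymbol\psi^*$.

**4. A symmetric nonrandomized procedure which improves on step-up.** Let $\Sigma$ again be intraclass. The weight $\varepsilon/f_{\mathbf 0}$ in (3.1) makes the null probability added equal to the null probability removed. One can instead achieve this by adjusting the width of the middle region. Matching probabilities in this way follows the construction for $k=2$ in Section 5 of CS (2005b).

Put $g=(C_k-C_{k-1})/5$ and $\tau^2=\sigma^2(1-\rho)/2$, and let $\nu$ be the $N(0,\tau^2)$ distribution. Let $J=(2g,3g)$. Since $0<\nu(J)<\nu((-g,g))$, there is an interval $I=(-d,d)$ with $0<d<g$ and $\nu(I)=\nu(J)$. For $i<j$ put $D_{ij}=(z_i-z_j)/2$ and

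$$A_{ij}=\bigl\{\mathbf z:\ g<\tfrac12(z_i+z_j)-C_{k-1}<2g,\ \ z_m<C_1-2g\text{ for all }m\ne i,j\bigr\}.$$

Define $\tilde{\boldsymbol\psi}$ by making the following changes to step-up on $A_{ij}$, for every pair $i<j$:

(i) If $D_{ij}\in I$, reject nothing.

(ii) If $D_{ij}\in J$, reject $H_i$ only.

(iii) If $-D_{ij}\in J$, reject $H_j$ only.

Wherever a change is made for the pair $(i,j)$, both $z_i$ and $z_j$ exceed $C_{k-1}-2g$, and hence exceed every other coordinate. Different pairs therefore act on disjoint sets, and $\tilde{\boldsymbol\psi}$ is well defined. It is nonrandomized. It is also symmetric, in that permuting the observations permutes the decisions.

THEOREM 4.1. *For every $k\ge2$, the procedure $\tilde{\boldsymbol\psi}$ is better than step-up. Its $R_1$ is strictly smaller unless $\mu_1=\dots=\mu_k$. Its $R_0$ is strictly smaller whenever some, but not all, of the $\mu_i$ are zero.*

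PROOF. The risk is affine in the procedure, so the total change in risk is the sum of the changes due to the separate pairs. By symmetry it suffices to study the pair $(1,2)$. By Lemma 2.2, step-up rejects exactly $H_1$ and $H_2$ in case (i), and rejects nothing in cases (ii) and (iii). So only the first two tests are affected.

The variable $D_{12}$ is uncorrelated with $(Z_1+Z_2,Z_3,\dots,Z_k)$, and so is independent of the event $A_{12}$. Its density with respect to $\nu$ is $\exp(\theta x-\theta^2\tau^2/2)$, where $\theta=(\mu_1-\mu_2)/(2\tau^2)$. Since $I$ and $\nu$ are symmetric about zero, the rejection probabilities of $H_1$ and $H_2$ change by

$$\Delta_1=K\,G(\theta),\qquad\Delta_2=K\,G(-\theta),$$

where $K=P_{\boldsymbol\mu}(A_{12})e^{-\theta^2\tau^2/2}>0$ and

$$G(\theta)=\int_Je^{\theta x}\,d\nu(x)-\int_Ie^{\theta y}\,d\nu(y)=\frac1{\nu(I)}\int_J\int_I\bigl(e^{\theta x}-e^{\theta y}\bigr)\,d\nu(y)\,d\nu(x).\tag{4.1}$$

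In (4.1) we always have $x>|y|$. Thus $G(0)=0$ and $G(\theta)$ has the sign of $\theta$. For $\theta\ne0$ we also have $\cosh\theta x>\cosh\theta y$, so $G(\theta)+G(-\theta)>0$. Table 1 therefore holds with $\theta$ in place of $\lambda$, and its last inequality is strict if $\mu_1\ne\mu_2$.

It follows that no pair increases either component of the risk. The pair $(i,j)$ strictly decreases $R_1$ if $\mu_i\ne\mu_j$, and strictly decreases $R_0$ if exactly one of $\mu_i,\mu_j$ is zero. Summing over the pairs gives the theorem. □
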